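# Nonparametric Bayesian adaptation under entropy conditions alone

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study posterior distributions for a probability density when the prior is spread over countably many models. Ghosal, Lember and van der Vaart proved that the posterior adapts to the best model under a local entropy condition and three conditions involving the prior mass of Kullback-Leibler neighbourhoods. We show that the Kullback-Leibler divergence can be eliminated by adding to the prior a discrete measure, typically of exponentially small mass, that does not depend on the true density. In particular, under the entropy condition alone there is a prior whose ordinary posterior satisfies a finite sample oracle inequality, with Hellinger bias, exponential tails and no additional logarithmic factor. The earlier theorem is recovered, up to numerical constants, as a special case. We also construct one prior that works for all densities and all sample sizes, at an additive cost of order $(\log n)/n$ in squared distance. Finally, in any dominated experiment and for any metric loss, the rates at which an estimator can adapt in risk are shown to be rates of contraction of a posterior. The priors come from a variational principle and are not explicit.

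## 1. Introduction

A statistician who hesitates between several models for an unknown density can leave the choice to Bayes' rule. Each model $\mathcal P_{n,\alpha}$, with $\alpha$ in a countable set $A_n$, receives a weight $\lambda_{n,\alpha}$ and a prior $\Pi_{n,\alpha}$. The overall prior and the posterior given a sample $X^{(n)}=(X_1,\dots,X_n)$ are

$$\Pi_n=\sum_{\alpha\in A_n}\lambda_{n,\alpha}\Pi_{n,\alpha},\qquad \Pi_n(V\mid X^{(n)})=\frac{\int_V\prod_{i=1}^np(X_i)\,d\Pi_n}{\int\prod_{i=1}^np(X_i)\,d\Pi_n}.\tag{1.1}$$

One hopes that the posterior contracts to the true density $p_0$ as fast as if the best model had been known.

Theorem 2.1 of Ghosal, Lember and van der Vaart [2008] confirms this under two kinds of hypotheses. The first is a bound on the local entropy of the models. The second consists of three comparisons of prior masses with the mass of a Kullback-Leibler neighbourhood of $p_0$ in the best model. Estimators built from robust tests need only hypotheses of the first kind (Le Cam [1973], Birgé [1983, 2006]), and their bias is measured in the Hellinger distance. The gap is real, for there are models of small entropy on which no prior satisfies the hypotheses of the second kind (Example 6.2).

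We show that this gap can be closed without giving up Bayes' rule. Our first main result, Theorem 2.1, starts from an arbitrary prior of the form (1.1) and from classes of densities at which adaptation is desired. It produces a discrete measure $\nu$ such that the posterior of $\Pi_n+\nu$ adapts uniformly over these classes. No lower bound on prior mass is assumed. For the largest possible classes we obtain a prior $\Pi_n^*$ such that

$$P_0^n\int d^2(p,p_0)\,d\Pi_n^*(p\mid X^{(n)})\lesssim\inf_{\alpha\in A_n}\Bigl(d^2(p_0,\mathcal P_{n,\alpha})+\frac{J_{n,\alpha}}n\Bigr)\tag{1.2}$$

at every $p_0$ at which the entropy condition holds. Here $d$ may be the Hellinger or the total variation distance, $J_{n,\alpha}$ is the complexity of the model, and the constant is universal. For a class consisting of one density we get back the theorem of Ghosal et al. [2008], with other numerical constants.

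Our second main result, Theorem 4.1, gives an oracle inequality for a prior that does not depend on $n$. The third, Theorem 5.1, turns an arbitrary estimator into a prior with the same rates, for a general experiment and a general metric.

The theorem of Ghosal et al. [2008], which is related to work by Huang [2004] and Lember and van der Vaart [2007], has been developed in several directions. Xing [2008] proved almost sure versions, using Hellinger neighbourhoods weighted by likelihood ratios. Oracle inequalities were obtained by Yang and Pati [2017], by Gao et al. [2020] for structured linear models, and in a general framework by Han [2021]. The conclusion of the last paper has the form (1.2), but it assumes exponential moments of log likelihood ratios and a Kullback-Leibler divergence comparable to $d^2$. The finite sample bounds of Birgé [2015] have a Kullback-Leibler bias. Hellinger balls can be used under integrability conditions on likelihood ratios (Kleijn and Zhao [2019], Kaji [2026]), and priors on nets can be built from bracketing entropy (Ghosal et al. [2000]). Bounds with a Hellinger bias and no such conditions have been obtained by replacing the likelihood by a robust criterion (Baraud and Birgé [2020], Baraud [2024], Khribch and Alquier [2026]). To our knowledge they are new for the posterior itself.

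For general losses, Hoffmann et al. [2015] asked for a generic construction of priors with minimax and adaptive rates. They gave one under conditions on likelihood ratios along suitable partitions of a sieve. General losses and contamination are still listed among the open directions by Maleki et al. [2026, Section 6.4]. Theorem 5.1 answers the question of existence in dominated experiments. It does not address computation, and neither do our other results.

Choosing a prior by an extremal or fixed point argument is an old idea. It underlies the complete class theorems, the least favourable pairs of Huber and Strassen [1973], and the neutral measures of Levin [1976]. Closest in spirit are Müller and Norets [2016] and Duanmu et al. [2023], who convert coverage on average under the prior into coverage at every parameter, for finite and compact parameter sets. We use the variational principle of Ekeland [1974] in the total variation norm, which needs no compactness. Our tests and preliminary estimators follow Le Cam and Birgé.

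Sections 2 and 3 treat adaptation and model selection, Section 4 priors that do not depend on $n$, and Section 5 general losses. Section 6 contains examples. The main theorems are proved in Section 7, and two auxiliary lemmas in Section 8.

### 1.1. Notation

The observations are i.i.d. with density $p_0$ relative to a $\sigma$-finite measure $\mu$ on $(\mathcal X,\mathcal A)$, where $L_1(\mu)$ is separable. The distribution with density $p$ is written $P$ or $P_p$, and $Pf$ denotes an integral. The Hellinger distance is $h(p_1,p_2)=\|\sqrt{p_1}-\sqrt{p_2}\|_2$.

We work within a convex set $\mathcal D$ of densities, by default all of them, with its Hellinger Borel $\sigma$-field and jointly measurable versions of $(x,p)\mapsto p(x)$. The metric $d$ on $\mathcal D$ satisfies $d\le h$ and has convex balls. The minimal number of closed balls of radius $\varepsilon$ that cover $\mathcal P$ is $N(\varepsilon,\mathcal P,d)$.

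The models $\mathcal P_{n,\alpha}$ are nonempty subsets of $\mathcal D$. We regard $\Pi_n$ as the law of the pair $\theta=(\alpha,p)\in A_n\times\mathcal D$. The total variation norm of a measure is $\|\nu\|$. A measure is *discrete* if it is carried by a countable set. The posterior of a finite measure is the posterior of its normalization. We write $a\lesssim b$ for inequality up to a universal constant, and fix

$$K=10^{-4}.$$

No attempt is made to optimize constants.

## 2. Adaptation

Let $\varepsilon_{n,\alpha}$ and $E_\alpha$ be positive numbers. The entropy condition of Ghosal et al. [2008] at a density $p_0$ is

$$\sup_{\varepsilon\ge\varepsilon_{n,\alpha}}\log N\Bigl(\frac\varepsilon3,\{p\in\mathcal P_{n,\alpha}:d(p,p_0)\le2\varepsilon\},d\Bigr)\le E_\alpha n\varepsilon_{n,\alpha}^2,\qquad\alpha\in A_n.\tag{2.1}$$

To account for the number of models, fix positive numbers $\kappa_{n,\alpha}$ with $\sum_\alpha\kappa_{n,\alpha}\le1$, and define the complexities

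$$J_{n,\alpha}=(1+E_\alpha)n\varepsilon_{n,\alpha}^2+\log(e/\kappa_{n,\alpha}).$$

The cost of describing $p$ by model $\alpha$, and the optimal cost, are

$$R_n(\alpha,p)=J_{n,\alpha}\vee nd^2(p,\mathcal P_{n,\alpha}),\qquad R_n(p)=\min_\alpha R_n(\alpha,p).$$

The minimum is attained, since only finitely many $J_{n,\alpha}$ lie below a given level.

For each $J\in\mathbb N$ let $\Theta_J$ be any set of pairs $(\beta,p_0)$ such that $p_0$ satisfies (2.1) and $R_n(\beta,p_0)\le J$. These *target classes* may be empty, but not all of them. Let $\mathcal Q_J$ be the set of densities occurring in $\Theta_J$. At these densities we aim for the rate $\sqrt{J/n}$. More precisely, given a constant $H\ge2$, we want little posterior mass in

$$V_J(p_0)=\bigl\{(\alpha,p):Knd^2(p,p_0)>4HJ\ \text{ or }\ R_n(\alpha,p)>HJ\bigr\}.$$

The prior $\Pi_n$ enters only through the numbers

$$\gamma_J=\sum_{\alpha:J_{n,\alpha}>HJ}\lambda_{n,\alpha}\Pi_{n,\alpha}\bigl(p:Knd^2(p,\mathcal Q_J)\le J_{n,\alpha}\bigr)+e^{-HJ}\int e^{-Knd^2(p,\mathcal Q_J)}\,d\Pi_n,\tag{2.2}$$

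with $\gamma_J=0$ if $\Theta_J$ is empty. The first term is the mass that oversized models place near the target class. The second is at most $e^{-HJ}$.

**Theorem 2.1.** *Let $n\ge1$ and $0<b\le1$, and suppose that $\Gamma=\sum_Je^{bJ}\gamma_J$ is finite. For every $\eta>0$ there is a discrete measure $\nu$ on $\bigcup_J\Theta_J$ with $\|\nu\|\le\eta$ such that the prior $\Pi_n^*=(\Pi_n+\nu)/(1+\|\nu\|)$ has the following property. For every $J$ and every $p_0\in\mathcal Q_J$ the posterior is well defined $P_0^n$-almost surely, and*

$$P_0^n\Pi_n^*\bigl(V_J(p_0)\mid X^{(n)}\bigr)\le\frac5{\sqrt b}\,e^{-bJ/4}+\sqrt{\frac{2\Gamma}\eta}\,e^{-bJ/2}.\tag{2.3}$$

The proof is given in Section 7. The essential point is that one measure $\nu$ serves all targets, which may form an uncountable, noncompact set.

The first consequence is that the entropy condition suffices for Bayesian adaptation.

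**Corollary 2.1.** *Take $H=2$. There is a discrete prior $\Pi_n^*$ such that, for every $p_0$ satisfying (2.1) and every integer $J\ge R_n(p_0)$,*

$$P_0^n\Pi_n^*\bigl(V_J(p_0)\mid X^{(n)}\bigr)\le6e^{-J/4}.$$

*Consequently (1.2) holds at every such $p_0$. If only $p_0\in\bigcup_\beta\mathcal P_{n,\beta}$ are considered, and $R_n(p_0)$ is replaced by $\min\{J_{n,\beta}:p_0\in\mathcal P_{n,\beta}\}$, then the displayed bound is achieved by a prior of the form (1.1) on the original models.*

*Proof.* Let each $\Theta_J$ be as large as permitted, and let $\Pi_n$ be a point mass in one of the models. The first term of (2.2) vanishes for large $J$, so $\Gamma<\infty$ with $b=1$. Apply the theorem with $\eta=2\Gamma$. Summing the tail bound shows that the expected posterior mean of $Knd^2(p,p_0)/8$ is at most $\lceil R_n(p_0)\rceil+\sum_J6e^{-J/4}\lesssim R_n(p_0)$, which is (1.2). For the last assertion keep in $\Theta_J$ only the pairs with $p_0\in\mathcal P_{n,\beta}$. ∎

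The corollary covers the parametric rate as well, since $R_n(p_0)$ may stay bounded.

Next we consider a given prior and ask how little it has to be changed.

**Corollary 2.2.** *Let $J_*$ be the smallest $J$ with $\Theta_J\neq\emptyset$. Suppose that for each $J$ with $\Theta_J\ne\emptyset$ either*

$$\sum_{\alpha:J_{n,\alpha}>HJ}\lambda_{n,\alpha}\le e^{-2bJ},\tag{2.4}$$

*or, for all $p_0\in\mathcal Q_J$,*

$$\sum_{\alpha:J_{n,\alpha}>HJ}\lambda_{n,\alpha}\Pi_{n,\alpha}\bigl(Knd^2(p,p_0)\le4J_{n,\alpha}\bigr)\le e^{-2bJ}\,\Pi_n\bigl(nd^2(p,p_0)\le J\bigr).\tag{2.5}$$

*Then $\nu$ can be chosen with $\|\nu\|\le e^{-bJ_*}$ so that the left side of (2.3) is at most $8b^{-1/2}e^{-bJ/4}$ for all $J$ and all $p_0\in\mathcal Q_J$.*

*Proof.* Under (2.4) the first term of (2.2) is at most $e^{-2bJ}$. Under (2.5) take a maximal subset of $\mathcal Q_J$ with mutual distances larger than $2\sqrt{J/n}$. It is countable, and the balls of radius $\sqrt{J/n}$ around its points are disjoint. If $J_{n,\alpha}>HJ$ and $Knd^2(p,\mathcal Q_J)\le J_{n,\alpha}$, then $Knd^2(p,s)\le4J_{n,\alpha}$ for one of these points $s$. Summing (2.5) over them gives the same bound $e^{-2bJ}$. Hence $\gamma_J\le2e^{-2bJ}$ and $\Gamma\le(4/b)e^{-bJ_*}$. Take $\eta=e^{-bJ_*}$. ∎

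Condition (2.4) leaves the priors within the models arbitrary. Condition (2.5) corresponds to the third prior mass condition of Ghosal et al. [2008], with a $d$-ball in place of the Kullback-Leibler neighbourhood. Their other two prior mass conditions are not needed. Example 6.1 shows that $\nu$ cannot be omitted.

In the present framework, the role of a Kullback-Leibler condition is to ensure that $\Pi_n$ already outweighs the correction. For indices $\beta_n\in A_n$ put

$$j_n=n\varepsilon_{n,\beta_n}^2,\qquad\pi_n=\lambda_{n,\beta_n}\Pi_{n,\beta_n}\Bigl(P_0\log\frac{p_0}p\le\varepsilon_{n,\beta_n}^2,\ P_0\Bigl(\log\frac{p_0}p\Bigr)^2\le\varepsilon_{n,\beta_n}^2\Bigr).$$

**Corollary 2.3.** *Suppose that $p_0$ satisfies (2.1), that $\pi_n>0$ and that $j_n\to\infty$. Let $J=\lceil J_{n,\beta_n}\rceil$ and compute $\gamma_J$ with $\mathcal Q_J=\{p_0\}$. If $\gamma_J=o(\pi_ne^{-2j_n})$, then the uncorrected posterior satisfies $P_0^n\Pi_n(V_J(p_0)\mid X^{(n)})\to0$.*

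*Proof.* The Kullback-Leibler divergence dominates $h^2$, so $\pi_n>0$ implies $R_n(\beta_n,p_0)\le J$. Apply the theorem with $\Theta_J=\{(\beta_n,p_0)\}$, all other classes empty, $b=1$ and $\eta=\pi_ne^{-2j_n}$. The right side of (2.3) is $5e^{-J/4}+\sqrt{2\gamma_J/\eta}\to0$. By Lemma 8.1 of Ghosal et al. [2000], with probability at least $1-1/j_n$ we have $\int\prod_i(p/p_0)(X_i)\,d\Pi_n\ge\eta$. On this event the addition of $\nu$, a point mass at $p_0$, at most doubles the denominator in (1.1). Thus $\Pi_n(\cdot\mid X^{(n)})\le2\Pi_n^*(\cdot\mid X^{(n)})$. ∎

Lemma 8.1 shows that the hypotheses of Theorem 2.1 of Ghosal et al. [2008], with their universal testing constant set to $K/2$ instead of $1/9$, imply those of Corollary 2.3 with $J$ of the order $j_n$. In this sense Theorem 2.1 contains their result.

## 3. Model Selection

Because $V_J(p_0)$ also restricts the index $\alpha$, the preceding results describe the posterior probabilities of the models.

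**Corollary 3.1.** *The bounds of Theorem 2.1 and its corollaries remain valid if $V_J(p_0)$ is replaced by*

$$\bigl\{(\alpha,p):J_{n,\alpha}>HJ\ \text{ or }\ Knd^2(p_0,\mathcal P_{n,\alpha})>9HJ\bigr\}.$$

*Proof.* Outside $V_J(p_0)$ we have $J_{n,\alpha}\le HJ$ and $\sqrt n\,d(p_0,\mathcal P_{n,\alpha})\le2\sqrt{HJ/K}+\sqrt{HJ}$. ∎

For instance, consider two models and the prior of Corollary 2.1. The posterior odds of the second model against the first tend to infinity in probability if $R_n(p_0)=o(J_{n,1})$. They tend to zero if $R_n(p_0)=o(nd^2(p_0,\mathcal P_{n,2}))$. Both statements follow by letting $J\to\infty$ at a speed between the two sequences being compared.

## 4. One Prior for All Sample Sizes

The priors of Section 2 depend on $n$. This can be avoided if local entropy is replaced by global entropy and a term $\log n$ is added to the complexity. In this section $\mathcal D$ is the set of all densities, and $\mathcal X$ is assumed to contain infinitely many disjoint sets of positive measure.

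**Theorem 4.1.** *Let $s_1,s_2,\dots$ be densities and let $\kappa_i>0$ satisfy $\sum_i\kappa_i\le1$. There is a discrete prior $\Pi$ on $\mathcal D$ such that, for every $n$, every density $p_0$ and every integer*

$$J>\inf_i\Bigl(nh^2(p_0,s_i)\vee\log\frac n{\kappa_i}\Bigr),$$

*we have*

$$P_0^n\Pi\bigl(p:h(p,p_0)>49\sqrt{J/n}\mid X^{(n)}\bigr)\le4e^{-J}.\tag{4.1}$$

The proof is given in Section 7. Up to the term $(\log n)/n$, the squared rate is the index of resolvability of Barron and Cover [1991], with the squared Hellinger distance in place of the Kullback-Leibler divergence.

**Corollary 4.1.** *Suppose that $\log N(\varepsilon_{n,\alpha},\mathcal P_{n,\alpha},h)\le n\varepsilon_{n,\alpha}^2$ for all $n$ and $\alpha\in A_n$. There is a prior, not depending on $n$, for which (4.1) holds for all $n$, all $p_0$, all $\beta\in A_n$ and all integers*

$$J>n\bigl(h(p_0,\mathcal P_{n,\beta})+\varepsilon_{n,\beta}\bigr)^2+\log(2n^3/\kappa_{n,\beta}).$$

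*Proof.* List the centres of minimal coverings for all pairs $(n,\alpha)$, and give each centre the weight $\kappa_{n,\alpha}e^{-n\varepsilon_{n,\alpha}^2}/(2n^2)$. ∎

The resulting bounds are summable in $n$, so the contraction also holds almost surely.

## 5. General Losses

Let $(P_\theta:\theta\in\Theta)$ be any experiment dominated by a $\sigma$-finite measure, with observation $X$. Let $\ell$ be a pseudometric on a set containing $\Theta$. Estimators $T$ take values in this set and may be randomized, and $\ell(T,\theta)$ is assumed measurable for each $\theta$.

**Theorem 5.1.** *Let $0<a'<a$, and let $\varepsilon:\Theta\to(0,\infty)$ be bounded away from zero. Suppose that an estimator satisfies*

$$\mathrm E_\theta\,\ell(T,\theta)^a\le\varepsilon(\theta)^a,\qquad\theta\in\Theta.$$

*Then there is a discrete prior $\Pi$ on $\Theta$ such that, for a constant $C$ depending only on $a$ and $a'$,*

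$$P_{\theta_0}\int\ell(\theta,\theta_0)^{a'}\,d\Pi(\theta\mid X)\le C\varepsilon(\theta_0)^{a'},\qquad\theta_0\in\Theta.$$

The proof is given in Section 7. Since $C$ does not depend on the experiment, the theorem applies to sequences of experiments and rates $\varepsilon_n(\theta)$. Conversely, a draw from a posterior is a randomized estimator. Hence the rates $\varepsilon_n(\theta)$ are attained by some sequence of posteriors, uniformly and in some positive moment, *if and only if* they are attained in this sense by some sequence of estimators.

The loss need not be related to the Hellinger distance. It may be the supremum norm, or the error in a functional.

## 6. Examples

**Example 6.1** (The correction is needed). The following is a familiar failure of the likelihood; compare Baraud and Birgé [2020]. Let $p_0$ be uniform on $[0,1]$. Consider two models, each with one element: the uniform densities on $[0,1-n^{-1/2}]$ and on $[0,2]$. With equal weights, the Hellinger ball of radius $2n^{-1/4}$ around $p_0$ has prior mass at least $1/2$. Yet with probability tending to one some observation exceeds $1-n^{-1/2}$, and the posterior is then concentrated on the second model. Other weights do not help. So Hellinger balls cannot simply be substituted in the theorem of Ghosal et al. [2008], and a prior satisfying (1.2) must in general charge densities outside the models.

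**Example 6.2** (No Kullback-Leibler prior). Let $\mathcal X=\{(k,m):k\ge1,\ 1\le m\le2^{2^k}\}$, with counting measure. For each sequence $\omega$ with $1\le\omega_k\le2^{2^k}$, let $p_\omega$ give mass $2^{-k}$ to $(k,\omega_k)$. If two sequences agree in their first $k$ coordinates, then $h^2(p_\omega,p_{\omega'})\le2^{1-k}$. The model $\{p_\omega\}$ therefore has entropy $\lesssim\varepsilon^{-2}$, and Corollary 4.1 gives a fixed prior with rate at least $n^{-1/4}$, uniformly in $\omega$.

Now let $\Pi_n$ be any sequence of priors and put $\bar p=\sum_n2^{-n}\int p\,d\Pi_n(p)$. Choose $\omega_k$ with $\bar p(k,\omega_k)\le2^{-2^k}$. Then

$$P_\omega\log(p_\omega/\bar p)\ge\sum_k2^{-k}(2^k-k)\log2=\infty.$$

If some $\Pi_n$ charged a set $\{p:P_\omega\log(p_\omega/p)\le c\}$ with $c<\infty$, Jensen's inequality would make the left side finite. Thus at this element of the model every Kullback-Leibler prior mass condition fails, for every $n$. Other models without Kullback-Leibler priors are discussed by Kleijn and Zhao [2019].

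**Example 6.3** (Linear approximation of roots). For $D\in\mathbb N$ let $S_D$ be a $D$-dimensional subspace of $L_2(\mu)$. Let $\mathcal P_{n,D}$ consist of the densities whose square root is within distance $\sqrt{D/n}$ of $S_D$, omitting empty models. Take $d=h$ and $\varepsilon_{n,D}=12\sqrt{D/n}$.

For $\varepsilon\ge\varepsilon_{n,D}$, an $\varepsilon/3$-separated subset of a ball of radius $2\varepsilon$ in the model projects onto an $\varepsilon/6$-separated subset of a ball of radius $2\varepsilon$ in $S_D$. It therefore has at most $25^D$ points, and (2.1) holds at every $p_0$ with $E_D=1$. With $\kappa_{n,D}=2^{-D}$ we have $J_{n,D}\lesssim D$.

If $\sqrt{p_0}$ is within distance $MD^{-\beta}$ of $S_D$ for all $D$, the choice $D=\lceil(nM^2)^{1/(2\beta+1)}\rceil$ bounds the right side of (1.2) by a universal multiple of

$$M^{2/(2\beta+1)}n^{-2\beta/(2\beta+1)}+n^{-1}.$$

This holds simultaneously for all real $\beta,M>0$. The density may vanish and may be unbounded.

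## 7. Proof of the main theorems

The first lemma is the source of all our priors. It turns bounds on frequentist error probabilities into bounds on posterior probabilities, at every parameter at once.

Let $\Theta$ be a measurable space and $\Theta_0$ a nonempty subset. For $k$ in a countable set, let $p_{k,\theta}$ be probability densities on a $\sigma$-finite measure space $(\mathcal X_k,\mu_k)$, let $Y_k:\Theta\times\mathcal X_k\to[0,1]$, and let $a_k>0$. The densities and the $Y_k$ are assumed jointly measurable. (If $\Pi=0$ below, measurability in $x$ suffices.) Put

$$W(\theta)=\sum_ka_kP_{k,\theta}Y_k(\theta,\cdot).$$

**Lemma 7.1.** *Let $q>1$ and $0<\eta,\Gamma<\infty$. Suppose that $W$ is finite on $\Theta_0$ and that $\Pi$ is a finite measure, possibly zero, with $\int W\,d\Pi\le\Gamma$. There is a discrete measure $\nu$ on $\Theta_0$ with $0<\|\nu\|\le\eta$ such that, for every $\theta\in\Theta_0$, the posterior means*

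$$u_k(x)=\frac{\int Y_k(\theta',x)\,p_{k,\theta'}(x)\,d(\Pi+\nu)(\theta')}{\int p_{k,\theta'}(x)\,d(\Pi+\nu)(\theta')}$$

*are well defined $P_{k,\theta}$-almost surely and satisfy*

$$(q-1)\sum_ka_kP_{k,\theta}u_k^q\le qW(\theta)+\frac{2\Gamma}\eta.\tag{7.1}$$

*Proof.* A dominated family has a countable subfamily with the same null sets (Halmos and Savage [1949]). Choose such a subfamily of $(P_{k,\theta}:\theta\in\Theta_0)$ for each $k$. Let $\nu_0$ give positive mass to each of the countably many parameters involved, with masses so small that $\|\nu_0\|\le\eta/4$ and $\int W\,d\nu_0\le\Gamma/2$. The set

$$\mathcal M=\{\nu\in\ell_1(\Theta_0):\nu\ge\nu_0\}$$

is a complete metric space. For $\nu\in\mathcal M$ write $v_k$ and $m_k$ for the numerator and denominator of $u_k$. By the choice of $\nu_0$, we have $0<m_k<\infty$ almost surely under $P_{k,\theta}$ for every $\theta\in\Theta_0$.

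On the cone $0\le v\le m$ let $f(v,m)=v^qm^{1-q}$, with $f(0,0)=0$. Its partial derivatives are $q(v/m)^{q-1}$ and $-(q-1)(v/m)^q$, so $f$ is Lipschitz. Define

$$\Psi(\nu)=\sum_ka_k\int f(v_k,m_k)\,d\mu_k.$$

Each term is nonnegative and continuous on $\mathcal M$, so $\Psi$ is lower semicontinuous. Since $f(v,m)\le v$,

$$\Psi(\nu_0)\le\int W\,d(\Pi+\nu_0)\le3\Gamma/2.$$

The principle of Ekeland [1974] applies to any lower semicontinuous $\Psi:\mathcal M\to[0,\infty]$ on a complete metric space with $\Psi(\nu_0)<\infty$. It provides, for each $c>0$, a point $\nu$ with

$$\Psi(\nu)+c\|\nu-\nu_0\|\le\Psi(\nu_0),\qquad\Psi(\nu')\ge\Psi(\nu)-c\|\nu'-\nu\|\quad\text{for all }\nu'\in\mathcal M.$$

Take $c=2\Gamma/\eta$. The first inequality gives $\|\nu-\nu_0\|\le3\eta/4$, and hence $\|\nu\|\le\eta$.

Fix $\theta\in\Theta_0$ and write $u_{k,s}$ for the posterior mean belonging to $\nu+s\delta_\theta$. Where $p_{k,\theta}>0$ we have, for $s>0$,

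$$\frac{d}{ds}f\bigl(v_k+sY_k(\theta,\cdot)p_{k,\theta},\,m_k+sp_{k,\theta}\bigr)=p_{k,\theta}\bigl(qu_{k,s}^{q-1}Y_k(\theta,\cdot)-(q-1)u_{k,s}^q\bigr).$$

Integrate this identity, use $u_{k,s}\le1$, and apply the second of Ekeland's inequalities with $\nu'=\nu+t\delta_\theta$. This gives

$$-c\le\frac{\Psi(\nu+t\delta_\theta)-\Psi(\nu)}t\le qW(\theta)-(q-1)\int_0^1\sum_ka_kP_{k,\theta}u_{k,ts}^q\,ds.$$

As $t\downarrow0$, we have $u_{k,ts}\to u_k$ wherever $0<m_k<\infty$. Fatou's lemma yields (7.1). ∎

We need the tests of Le Cam and Birgé in the following form. The derivation is recalled in Section 8.

**Lemma 7.2.** *Let $\mathcal B$ and $\mathcal C$ be convex sets of densities with $h(\mathcal B,\mathcal C)\ge\varepsilon$. For every $n$ and $z$ there is a test $\phi:\mathcal X^n\to\{0,1\}$ with*

$$\sup_{p\in\mathcal B}P^n\phi\le e^{-z},\qquad\sup_{p\in\mathcal C}P^n(1-\phi)\le4e^{z-n\varepsilon^2}.$$

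Until the end of the proof of Theorem 2.1 we write $\rho=\sqrt n\,d$ and drop the subscript $n$ from models, complexities and costs. The next lemma constructs an estimator that may abstain, which we denote by the value $*$. It rarely abstains on $\mathcal Q_J$, and under an arbitrary density it rarely returns a distant point.

**Lemma 7.3.** *If $\mathcal Q_J\ne\emptyset$, there is a statistic $T_J$ with finitely many values in $\mathcal Q_J\cup\{*\}$ such that*

$$P_0^n(T_J=*)\le e^{-J},\qquad p_0\in\mathcal Q_J,\tag{7.2}$$

$$P^n\bigl(T_J\ne*,\ K\rho^2(p,T_J)\ge z\bigr)\le e^{-2z},\qquad p\in\mathcal D,\quad z\ge R(p)\vee J.\tag{7.3}$$

*Proof.* All radii refer to $\rho$. We first prove a covering property: if $s$ satisfies (2.1), $z\ge1$ and $r\ge15\sqrt z$, then

$$N\bigl(r/4,\{p:R(p)\le z,\ \rho(p,s)\le r\},\rho\bigr)\le e^z.\tag{7.4}$$

Indeed, each such $p$ is within $r/14$ of a point $p'\in\mathcal P_\alpha$ with $J_\alpha\le z$, and $\rho(p',s)\le15r/14$. By (2.1) with $\sqrt n\,\varepsilon=15r/28$, these points of $\mathcal P_\alpha$ are covered by at most $\exp(E_\alpha n\varepsilon_{n,\alpha}^2)\le\kappa_{n,\alpha}e^z$ balls of radius $5r/28$. Sum over $\alpha$ and note that $5r/28+r/14=r/4$.

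By (7.4), a subset of $\mathcal Q_J$ of diameter at most $r$, where $r\ge15\sqrt J$, splits into at most $e^J$ sets of diameter at most $r/2$. Let $S$ be a maximal subset of $\mathcal Q_J$ with mutual distances larger than $15\sqrt J$. By iteration,

$$\text{a subset of }S\text{ of diameter at most }15\cdot2^k\sqrt J\text{ has at most }e^{kJ}\text{ points.}\tag{7.5}$$

In particular $S$ is finite, because $\rho$ is bounded.

For $s\in S$ let $\mathcal B_s$ be the closed ball of radius $15\sqrt J$ around $s$. These balls cover $\mathcal Q_J$. Put $r_i=70\sqrt{iJ}$ and consider the shells

$$\mathcal S_{s,i}=\{p:R(p)\le iJ,\ r_i<\rho(p,s)\le r_{i+1}\},\qquad i\ge1.$$

By (7.4), the shell $\mathcal S_{s,i}$ is covered by at most $e^{iJ}$ balls of radius $r_{i+1}/4$, each of which meets it. Their distance to $\mathcal B_s$ is at least

$$r_i-r_{i+1}/2-15\sqrt J\ge5\sqrt{iJ}.$$

Test $\mathcal B_s$ against each of these balls by Lemma 7.2 with $z=3iJ$, and let $\phi_s$ be the maximum of the tests over all balls and all $i$. Then

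$$\sup_{p\in\mathcal B_s}P^n\phi_s\le\sum_{i\ge1}e^{-2iJ}\le e^{-J},\qquad\sup_{p\in\mathcal S_{s,i}}P^n(1-\phi_s)\le4e^{-22iJ}.$$

Order $S$, and let $T_J$ be the first $s$ with $\phi_s=0$, or $*$ if there is none. The first bound gives (7.2).

Let $p$ be arbitrary and $iJ\ge R(p)$. The points of $S$ within distance $r_{i+1}$ of $p$ form a set of diameter at most $2r_{i+1}\le15\cdot2^{4i}\sqrt J$. By (7.5) there are at most $e^{4iJ}$ of them. Therefore

$$P^n\bigl(T_J\ne*,\ r_i<\rho(p,T_J)\le r_{i+1}\bigr)\le4e^{-18iJ}.$$

Given $z\ge R(p)\vee J$, let $i_0=\lceil z/J\rceil$. Then $z\le i_0J\le2z$, so $r_{i_0}^2\le9800z<z/K$. The probability in (7.3) is thus at most $\sum_{i\ge i_0}4e^{-18iJ}\le e^{-2z}$. ∎

*Proof of Theorem 2.1.* We apply Lemma 7.1 with $q=2$, $\Pi=\Pi_n$ and $\Theta_0=\bigcup_J\Theta_J$. The index $k$ runs over the $J$ with $\Theta_J\ne\emptyset$, and each experiment is that of $n$ observations. We take $a_J=e^{bJ}$ and, for $\theta=(\alpha,p)$,

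$$Y_J(\theta,\cdot)=1\bigl\{T_J\ne*,\ R(\alpha,p)\vee K\rho^2(p,T_J)>HJ\bigr\}.$$

Let $z=HJ\vee K\rho^2(p,\mathcal Q_J)$ and suppose that $R(\alpha,p)\le z$. We claim that $Y_J=1$ implies $K\rho^2(p,T_J)\ge z$. If $z=K\rho^2(p,\mathcal Q_J)$, this holds because $T_J\in\mathcal Q_J$. If $z=HJ$, it follows from the definition of $Y_J$. Hence (7.3) gives

$$P^nY_J(\theta,\cdot)\le e^{-HJ-K\rho^2(p,\mathcal Q_J)}\qquad\text{if }R(\alpha,p)\le HJ\vee K\rho^2(p,\mathcal Q_J).\tag{7.6}$$

Under $\Pi_n$ we have $R(\alpha,p)=J_\alpha$ almost surely. The pairs not covered by (7.6) therefore have mass at most the first term of (2.2). It follows that $\int P^nY_J\,d\Pi_n\le\gamma_J$, and so $\int W\,d\Pi_n\le\Gamma$.

Next let $\theta_0=(\beta,p_0)\in\Theta_J$. For $J'\ge J/2$ we have $R(\beta,p_0)\le HJ'$, so that (7.6) applies at level $J'$. Using $1-e^{-b}\ge b/2$, we find

$$W(\theta_0)\le\sum_{J'<J/2}e^{bJ'}+\sum_{J'\ge1}e^{(b-H)J'}\le\frac3b\,e^{bJ/2}.$$

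Thus Lemma 7.1 applies, and its measure $\nu$ satisfies

$$P_0^nu_J^2\le\frac6b\,e^{-bJ/2}+\frac{2\Gamma}\eta\,e^{-bJ}.\tag{7.7}$$

Suppose that $T_J\ne*$ and $Y_J(\theta_0,\cdot)=0$. Then $K\rho^2(p_0,T_J)\le HJ$, and the triangle inequality shows that $Y_J(\theta,\cdot)=1$ for every $\theta\in V_J(p_0)$. Consequently

$$\Pi_n^*\bigl(V_J(p_0)\mid X^{(n)}\bigr)\le1\{T_J=*\}+Y_J(\theta_0,\cdot)+u_J.$$

By (7.2) and (7.6), each of the first two terms has expectation at most $e^{-J}$. The third is bounded by (7.7) and the Cauchy-Schwarz inequality. Since $2+\sqrt6<5$, this proves (2.3). ∎

In the proof of Theorem 4.1, mass added for one sample size must do no harm at larger sample sizes. To ensure this, each atom of the prior is given a small marker, by which a test can later recognize it.

*Proof of Theorem 4.1.* We first define the possible atoms. Taking unions of tails of a disjoint sequence of sets, we find $Z_1\supset Z_2\supset\cdots$ of positive measure such that

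$$P_{s_i}(Z_l)\le1/l\qquad\text{for the finitely many }i\text{ with }\kappa_i\ge1/l.$$

Let $w_l$ be a density that vanishes outside $Z_l$. Let $f_1,f_2,\dots$ be strictly positive densities that are dense in $\mathcal D$.

A *label* is a triple of positive integers $k=(i,n,J)$ with $n/\kappa_i\le e^J$ and $J\le n/2$. We call $J$ its *level*. There are at most $\sum_i\kappa_ie^J\le e^J$ labels of level $J$. Put

$$\tau_k=J/n,\qquad\mathcal B_k=\{p:h^2(p,s_i)<\tau_k\}.$$

Let $\Theta_0$ be the countable set of pairs $\theta=(k,l)$ with $f_l\in\mathcal B_k$. To such a pair we attach the level of $k$ and the density

$$g_\theta=(1-\tau_k)f_l+\tau_kw_l.$$

Since $h^2(g_\theta,f_l)\le\|g_\theta-f_l\|_1\le2\tau_k$, we have $h(g_\theta,s_i)\le3\sqrt{\tau_k}$.

Next we construct tests. Fix a label $k=(i,n,J)$, write $\tau=\tau_k$ and $L=\lceil e^J\rceil$, and let

$$U_k=\{\theta\in\Theta_0:h(g_\theta,s_i)>48\sqrt\tau\}.$$

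We cover the densities $g_\theta$, for $\theta=(k',l)\in U_k$ of level at most $7J$, by convex sets at distance at least $6\sqrt\tau$ from $s_i$. At most $2e^{7J}$ labels $k'$ are involved, and there are three cases.

1. If $\tau_{k'}\le49\tau$, all densities with label $k'$ lie in one ball of radius $21\sqrt\tau$. This ball contains $g_\theta$, so its distance to $s_i$ is at least $(48-42)\sqrt\tau$.
2. If $l<L$, we use the set $\{g_\theta\}$. There are at most $2e^{8J}$ such sets.
3. If $\tau_{k'}>49\tau$ and $l\ge L$, then $g_\theta$ lies in the convex set $\{p:P(Z_L)\ge49\tau\}$. Since $\kappa_i\ge1/L$ and $L\ge n$, we have $P_{s_i}(Z_L)\le1/L\le\tau$. Every $p$ in this set therefore satisfies $h(p,s_i)\ge\sqrt{P(Z_L)}-\sqrt{P_{s_i}(Z_L)}\ge6\sqrt\tau$.

Altogether we have used at most $e^{10J}$ convex sets, all at distance at least $5\sqrt\tau$ from $\mathcal B_k$. Apply Lemma 7.2 with $z=11J$ to each, and let $\phi_k$ be the maximum of the tests. Then

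$$\sup_{p\in\mathcal B_k}P^n\phi_k\le e^{-J},\qquad P_{g_\theta}^n(1-\phi_k)\le4e^{-14J}\le e^{-7J}\tag{7.8}$$

for all $\theta\in U_k$ of level at most $7J$.

We now apply Lemma 7.1 with $\Pi=0$, $q=2$ and $2\Gamma/\eta=1$. The experiment with label $k=(i,n,J)$ consists of $n$ observations from $g_\theta$, and

$$a_k=e^{5J},\qquad Y_k(\theta,\cdot)=1\{\theta\in U_k\}(1-\phi_k).$$

For $\theta$ of level $J'$, the count of the labels and (7.8) give

$$W(\theta)\le\sum_{J<J'/7}e^{6J}+\sum_{J\ge1}e^{-J}\le3e^{J'}.$$

Let $\Pi$ now denote the image of the normalized measure $\nu$ under $\theta\mapsto g_\theta$. Its atoms are strictly positive densities, so the posterior is almost surely well defined for all $n$ and $p_0$.

For $\theta=(k,l)$ with $k=(i,n,J)$, inequality (7.1) gives $P_{g_\theta}^nu_k^2\le7e^{-4J}$. To remove the marker, note that $f_l\le g_\theta/(1-\tau_k)$ and $(1-\tau_k)^{-n}\le e^{2J}$. Hence

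$$P_{f_l}^nu_k^2\le7e^{-2J}\qquad\text{whenever }f_l\in\mathcal B_k.$$

The function $u_k$ is bounded and these $f_l$ are dense in $\mathcal B_k$. The same bound therefore holds under every $p_0\in\mathcal B_k$. For such $p_0$, the inequality $h(g_\theta,p_0)>49\sqrt{\tau_k}$ implies $\theta\in U_k$. The left side of (4.1) is thus at most

$$P_0^n\phi_k+P_0^nu_k\le(1+\sqrt7)e^{-J}\le4e^{-J}.$$

If $J\le n/2$, the hypothesis on $J$ provides a label $k=(i,n,J)$ with $p_0\in\mathcal B_k$, and we are done. If $J>n/2$, the set in (4.1) is empty. ∎

*Proof of Theorem 5.1.* For $k\in\mathbb Z$ let $a_k=2^{ka}$, and let $Y_k(\theta,x)$ be the probability that $\ell(T,\theta)>2^k$ given $X=x$. Summing a geometric series gives

$$W(\theta)\le\frac{\mathrm E_\theta\,\ell(T,\theta)^a}{1-2^{-a}}\le\frac{\varepsilon(\theta)^a}{1-2^{-a}}.$$

Apply Lemma 7.1 with $\Theta_0=\Theta$, initial measure zero, $q=\sqrt{a/a'}$ and $2\Gamma/\eta=\inf_\theta\varepsilon(\theta)^a$. Let $\Pi=\nu/\|\nu\|$, and let $\vartheta$ be a draw from the posterior, conditionally independent of $T$ given $X$. By Jensen's inequality and (7.1), for a constant $C_1$ depending only on $a$ and $a'$,

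$$\Pr\nolimits_{\theta_0}\bigl(\ell(T,\vartheta)>2^k\bigr)=P_{\theta_0}u_k\le1\wedge C_1\bigl(\varepsilon(\theta_0)2^{-k}\bigr)^{a/q}.$$

Multiply by $2^{(k+1)a'}$ and sum over $k$. Since $a/q>a'$, this bounds $\mathrm E_{\theta_0}\ell(T,\vartheta)^{a'}$ by a multiple of $\varepsilon(\theta_0)^{a'}$. Also $\mathrm E_{\theta_0}\ell(T,\theta_0)^{a'}\le\varepsilon(\theta_0)^{a'}$. The triangle inequality completes the proof. ∎

## 8. Technical proofs and complements

*Proof of Lemma 7.2.* Let $\bar p_1$ and $\bar p_2$ range over the convex hulls of the $n$-fold product densities from $\mathcal B$ and $\mathcal C$. By Le Cam [1986, Lemma 2, p. 477], the convexity of $\mathcal B$ and $\mathcal C$ implies $\int\sqrt{\bar p_1\bar p_2}\le(1-\varepsilon^2/2)^n$. For $w>0$ the minimax theorem, applied on the weak-star compact set of randomized tests, gives a test $\psi$ with

$$\sup_{p_1\in\mathcal B,\,p_2\in\mathcal C}\bigl(wP_1^n\psi+w^{-1}P_2^n(1-\psi)\bigr)\le\sup_{\bar p_1,\bar p_2}\int(w\bar p_1)\wedge(w^{-1}\bar p_2)\le e^{-n\varepsilon^2/2}.$$

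Passing to $\phi=1\{\psi>1/2\}$ at most doubles both errors. Take $w=2e^{z-n\varepsilon^2/2}$. ∎

It remains to compare Corollary 2.3 with Theorem 2.1 of Ghosal et al. [2008]. We suppress $n$, so that $j=j_n\to\infty$ and $\pi=\pi_n>0$, and write

$$j_\alpha=n\varepsilon_{n,\alpha}^2,\qquad M_\alpha(z)=\lambda_{n,\alpha}\Pi_{n,\alpha}\bigl(nd^2(p,p_0)\le z\bigr).$$

Call $\alpha$ *big* if $j_\alpha>H_0j$. Besides (2.1), the hypotheses of that theorem are the following, for constants $B,L,E,\underline E$, $H_0\ge1$, $I>2$, positive numbers $\mu_\alpha$ and a testing constant $K_0$.

- (a) $\sum_\alpha\sqrt{\mu_\alpha}\le e^j$, and $M_\alpha(z)\le\pi\mu_\alpha e^{Lz}$. The latter is required for $z\ge I^2j_\alpha$ if $\alpha$ is big, and for $z\ge I^2j$ otherwise.
- (b) $\sum_\alpha c_\alpha=o(\pi e^{-2j})$, where $c_\alpha=M_\alpha(I^2B^2j_\alpha)$ for big $\alpha$ and $c_\alpha=0$ otherwise.
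- (c) $E_\alpha\le\underline E$ for big $\alpha$, and $E_\alpha j_\alpha\le Ej$ otherwise.
- (d) $B>\sqrt{H_0}$, $\ K_0B^2>((H_0\underline E)\vee E)+1$ and $B^2I^2(K_0-2L)>3$.

**Lemma 8.1.** *Suppose that (a)–(d) hold with $K_0=K/2$. Then, for suitable $\kappa_\alpha$ and a sufficiently large constant $H$, the number $J$ in Corollary 2.3 satisfies $j\le J\le(1+E)j+3$, and $\gamma_J=o(\pi e^{-2j})$.*

*Proof.* Take $\kappa_\alpha=\frac12\sqrt{\mu_\alpha}\,e^{-j}+\frac121\{\alpha=\beta_n\}$. The bounds on $J$ follow, and $\mu_\alpha\le4e^{2j}\kappa_\alpha^2$. From (d) we have $B>1$, $L<K/4$ and $B^2\ge2(1+\underline E)/K$. From (a) and the monotonicity of $M_\alpha$,

$$M_\alpha(z)\le c_\alpha+\pi\mu_\alpha e^{L(z+I^2j)},\qquad z\ge0.\tag{8.1}$$

Since $\sum_\alpha\mu_\alpha\le e^{2j}$, the integral in (2.2) equals

$$\int_0^\infty Ke^{-Kz}\sum_\alpha M_\alpha(z)\,dz\le\sum_\alpha c_\alpha+2\pi e^{(2+LI^2)j}.$$

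The first term of (2.2) is the sum of $M_\alpha(J_\alpha/K)$ over the $\alpha$ with $J_\alpha>HJ$. Let $H\ge2(H_0+E)$. If $(1+E_\alpha)j_\alpha\ge J_\alpha/2$, then $\alpha$ is big by (c), and $J_\alpha/K\le B^2j_\alpha$. Hence $M_\alpha(J_\alpha/K)\le c_\alpha$. Otherwise $\kappa_\alpha\le e^{1-J_\alpha/2}$, and (8.1) gives

$$M_\alpha(J_\alpha/K)\le c_\alpha+4e\,\pi\kappa_\alpha e^{(2+LI^2)j-J_\alpha/4}.$$

Altogether

$$\gamma_J\le2\sum_\alpha c_\alpha+13\,\pi e^{(2+LI^2-H/4)j}.$$

By (b), this is $o(\pi e^{-2j})$ once $H>4(4+LI^2)$. ∎
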